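\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Cea}{C_{\mathrm{ea}}}
\newcommand{\Cfb}{C_{\mathrm{fb}}}
\newcommand{\St}{\mathfrak{S}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ham}{\mathsf{H}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Conditions for exact and approximate equality between entanglement-assisted and feedback-assisted classical capacities of a quantum channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that entangled code states and unlimited classical feedback bring the rate of a quantum channel close to its entanglement-assisted capacity only if the Holevo capacity is already close to it. If the capacity with feedback falls short of the entanglement-assisted capacity by $\varepsilon$, then the Holevo capacity falls short by at most $O(\varepsilon\ln^2(8+d/\varepsilon))$, where $d$ is the smaller of the input and output dimensions. In particular, the known conditions for equality of the Holevo and entanglement-assisted capacities hold for the regularized capacity and for the capacity with feedback. The estimate extends to channels with linear constraints, including all energy-constrained channels whose input is a multimode oscillator.

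The proof combines a new single-letter bound on the capacity with feedback and a nearly linear entropic form of the no-local-broadcasting theorem.
\end{abstract}

\section{Introduction}

The rate at which a quantum channel $\Phi$ carries classical messages depends on what the sender (Alice) and the receiver (Bob) may use. Product code states give the Holevo capacity $\bar C(\Phi)$, and entangled code states give the classical capacity $C(\Phi)$. A free classical line from Bob to Alice gives the capacity with feedback $\Cfb(\Phi)$. Free shared entanglement gives $\Cea(\Phi)$ \cite{BSST}, which feedback does not increase further \cite{Bowen}. Thus
$$
\bar C(\Phi)\le C(\Phi)\le \Cfb(\Phi)\le \Cea(\Phi).
$$
Each inequality can be strict \cite{Hastings,BDSS,SS,BSST}, and no single-letter formula is known for the two middle terms.

Shirokov \cite{Sh1} determined when the whole chain collapses. He proved that $\bar C(\Phi)=\Cea(\Phi)$ for classical-quantum channels, and that this equality forces the $\chi$-essential part of $\Phi$ to be classical-quantum. Infinite dimensional versions were obtained in \cite{Sh2,HS}. These results concern the smallest term of the chain and exact equality. They leave open whether entangled inputs and feedback can attain, or approach, $\Cea(\Phi)$ when product inputs stay far from it.

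Known general estimates do not decide this question. The bound on the ratio $\Cea/\bar C$ in \cite{Wolff} limits the gain from entanglement from above. The formula for $C$ in \cite{Schmitt} contains the regularized entanglement cost. Upper bounds on $\Cfb$ have been built from the output entropy \cite{DQSW}, from measures of forward classical communication \cite{DKQ} and from the entanglement of formation \cite{Wilde26}, but to our knowledge none has been shown to lie below $\Cea$ whenever $\bar C$ does. For exact equality without feedback, an answer can be assembled from \cite{MSW,CW} and the no-local-broadcasting theorem \cite{PHH,Piani}. That argument gives no rate.

The main result of this paper (Theorem~\ref{main}) is the two-sided estimate
\begin{equation}\label{intro}
\varepsilon\le \Cea(\Phi)-\bar C(\Phi)\le K\varepsilon\ln^2(8+d/\varepsilon),\qquad \varepsilon=\Cea(\Phi)-\Cfb(\Phi),
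\end{equation}
where $K$ is an absolute constant and $d$ is the smaller of the dimensions of the input and the output. So the gains of entanglement assistance over $\bar C$, $C$ and $\Cfb$ agree up to a logarithmic factor. The case $\varepsilon=0$ gives a criterion for the equalities $C=\Cea$ and $\Cfb=\Cea$ (Corollary~\ref{crit}).

Section~3 treats linear constraints. Because $d$ enters \eqref{intro} only through a logarithm, the estimate survives in infinite dimensions under an energy constraint (Theorem~\ref{constr}).

The proof has two steps. A feedback code yields two disjoint systems that are, on average, at least as informative about one channel output as the rate of the code (Theorem~\ref{fb}). In Section~4 we show that if two receivers can each keep all but $\varepsilon$ of the mutual information, then a measurement keeps all but $O(\varepsilon\ln^2(8+d/\varepsilon))$ of it (Theorem~\ref{broad}). An example shows that a factor $\ln d$ is unavoidable in this second step.

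\section{Unconstrained channels}

In this section $\Phi\colon\St(\Hs_A)\to\St(\Hs_B)$ is a channel between finite dimensional systems, $V\colon\Hs_A\to\Hs_B\otimes\Hs_E$ is its Stinespring isometry, and $d=\min\{\dim\Hs_A,\dim\Hs_B\}$. Logarithms are natural. We write $H(\cdot)$ for the entropy, $H(\cdot\|\cdot)$ for the relative entropy and $I(X\!:\!Y|Z)$ for the conditional mutual information.

Let $R$ purify an input state $\rho$. The quantum mutual information of the channel is $I(\rho,\Phi)=I(B\!:\!R)$. The $\chi$-function $\chi_\Phi(\rho)$ is the largest output Holevo quantity of an ensemble with average $\rho$. Equivalently, it is the largest value of $I(B\!:\!Y)$, where $Y$ is the outcome of a measurement of $R$. Then
$$
\bar C(\Phi)=\max_\rho\chi_\Phi(\rho),\qquad \Cea(\Phi)=\max_\rho I(\rho,\Phi).
$$
Following \cite{Sh1}, put $\Delta_\Phi(\rho)=I(\rho,\Phi)-\chi_\Phi(\rho)$.

We use throughout the constant $K=2600$, which is not optimized, and the function
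$$
f_d(\varepsilon)=\varepsilon\ln^2(8+d/\varepsilon),\qquad f_d(0)=0.
$$
It is continuous in $\varepsilon$ and nondecreasing in $d$. Since $f_d'\ge(\ln8)(\ln 8-2)>1/7$,
\begin{equation}\label{mono}
u+Kf_d(x)\le Kf_d(x+u),\qquad x,u\ge0.
\end{equation}

\subsection{A general inequality for the capacity with feedback}

\begin{definition}
The \emph{two-receiver information} of $\Phi$ at $\rho$ is
$$
\beta_\Phi(\rho)=\sup\tfrac12\left[I(B\!:\!F_1)+I(B\!:\!F_2)\right].
$$
The supremum is over all states of $AF_1F_2$ with marginal $\rho$ on $A$, and the informations are evaluated after $\Phi$ has acted on $A$.
\end{definition}

By lower semicontinuity of the mutual information, finite dimensional $F_1,F_2$ suffice. Every extension of $\rho$ arises from a channel $R\to F_1F_2$, and a measurement outcome can be copied. Hence $\chi_\Phi(\rho)\le\beta_\Phi(\rho)\le I(\rho,\Phi)$.

One may take the extension pure, by adding a purifying system to $F_2$. Then $I(B\!:\!E|F_1)=H(B|F_1)+H(B|F_2)$. If $E_{\mathrm{sq}}=\frac12\inf I(B\!:\!E|F_1)$ is the squashed entanglement \cite{CW} and $E_F$ is the entanglement of formation, we get
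\begin{equation}\label{sq}
\beta_\Phi(\rho)=H(\Phi(\rho))-E_{\mathrm{sq}}(V\rho V^*),\quad
\chi_\Phi(\rho)=H(\Phi(\rho))-E_F(V\rho V^*),
\end{equation}
the second formula being the identity of \cite{MSW}.

A feedback code of length $n$ works as follows (cf.~\cite{DQSW}). The message $M$ is uniform. Independently of $M$, Bob prepares a quantum memory $T_1$ and a classical symbol $Z_0$, which he sends to Alice. In round $i$ Alice knows $U_i=(M,Z_0,\dots,Z_{i-1})$. By a channel depending on $U_i$ she turns her previous memory into a new memory $S_i$ and the input $A_i$. Bob receives $B_i$, applies an instrument $B_iT_i\to T_{i+1}Z_i$ and sends $Z_i$ to Alice. He finally decodes $M$ from $T_{n+1}$. The capacity $\Cfb(\Phi)$ is the supremum of the rates achievable with vanishing error.

\begin{theorem}\label{fb}
For every channel, $\Cfb(\Phi)\le\sup_\rho\beta_\Phi(\rho)$.
\end{theorem}

By \eqref{sq}, this strengthens both $\Cfb\le\Cea$ \cite{Bowen} and the bound $\Cfb(\Phi)\le\max_\rho H(\Phi(\rho))$ \cite{DQSW}.

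\begin{proof}
Monotonicity and the chain rule give
$$
I(M\!:\!T_{i+1})\le I(M\!:\!B_iT_i)\le I(M\!:\!T_i)+I(B_i\!:\!U_iT_i).
$$
Since $I(M\!:\!T_1)=0$, it follows that
\begin{equation}\label{rate}
I(M\!:\!T_{n+1})\le\sum_{i=1}^n I(B_i\!:\!U_iT_i).
\end{equation}

We show that Bob's memory can be replaced by Alice's memory in this sum. Let $c_i=I(S_iA_i\!:\!T_i|U_i)$ for $i\le n$ and $c_{n+1}=0$. Note that $c_1=0$. Monotonicity under Alice's encoding and Bob's instrument gives
$$
c_{i+1}\le I(S_i\!:\!T_{i+1}|U_iZ_i)\le I(S_i\!:\!T_{i+1}Z_i|U_i)\le I(S_i\!:\!B_iT_i|U_i).
$$
Monotonicity under $\Phi$ gives $I(S_iB_i\!:\!T_i|U_i)\le c_i$. Furthermore,
$$
I(S_i\!:\!B_iT_i|U_i)+I(B_i\!:\!T_i|U_i)=I(S_iB_i\!:\!T_i|U_i)+I(B_i\!:\!S_i|U_i),
$$
because both sides equal the average relative entropy of the conditional state of $S_iB_iT_i$ to the product of its three marginals. Therefore
$$
c_{i+1}+I(B_i\!:\!T_i|U_i)\le c_i+I(B_i\!:\!S_i|U_i).
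$$
In particular, all $c_i$ are finite. Adding $I(B_i\!:\!U_i)$ and summing over $i$, we obtain
\begin{equation}\label{swap}
\sum_i I(B_i\!:\!U_iT_i)\le\sum_i I(B_i\!:\!U_iS_i).
\end{equation}

Choose the index $i$ uniformly at random, and put $A=A_i$, $F_1=(i,U_i,T_i)$ and $F_2=(i,U_i,S_i)$. This is possible since $i$ and $U_i$ are classical and can be copied. The marginal on $A$ is $\bar\rho=n^{-1}\sum_i\rho_{A_i}$. By \eqref{rate} and \eqref{swap}, both $I(B\!:\!F_1)$ and $I(B\!:\!F_2)$ are at least $n^{-1}I(M\!:\!T_{n+1})$. Hence
\begin{equation}\label{code}
n^{-1}I(M\!:\!T_{n+1})\le\beta_\Phi(\bar\rho),
\end{equation}
and Fano's inequality completes the proof.
\end{proof}

\subsection{Conditions for the equality $\Cfb(\Phi)=\Cea(\Phi)$ and their stability}

The next proposition is the channel form of Theorem~\ref{broad}, which is proved in Section~4 independently of Sections~2 and~3.

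\begin{proposition}\label{point}
For every state $\rho$ and every number $c\ge I(\rho,\Phi)$,
$$
c-\chi_\Phi(\rho)\le Kf_d\bigl(c-\beta_\Phi(\rho)\bigr).
$$
\end{proposition}

\begin{proof}
Take $\dim\Hs_R\le\dim\Hs_A$ and apply Theorem~\ref{broad} to the state of $BR$. Optimizing over the channels $R\to F_1F_2$ gives $\Delta_\Phi(\rho)\le Kf_d(I(\rho,\Phi)-\beta_\Phi(\rho))$. Now use \eqref{mono} with $u=c-I(\rho,\Phi)$.
\end{proof}

\begin{theorem}\label{main}
Let $\Phi$ be a finite dimensional channel and $\varepsilon=\Cea(\Phi)-\Cfb(\Phi)$. Then
$$
\varepsilon\le\Cea(\Phi)-C(\Phi)\le\Cea(\Phi)-\bar C(\Phi)\le Kf_d(\varepsilon).
$$
\end{theorem}

\begin{proof}
Only the last inequality needs proof. Proposition~\ref{point} with $c=\Cea(\Phi)$ gives
$\Cea(\Phi)-\bar C(\Phi)\le Kf_d(\Cea(\Phi)-\beta_\Phi(\rho))$ for all $\rho$. Take the infimum over $\rho$ and apply Theorem~\ref{fb}.
\end{proof}

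\begin{remark}
The first power of $\varepsilon$ is optimal, by the lower bound in the theorem. The upper bound can be read as the single-letter estimate
$$
\Cfb(\Phi)\le\Cea(\Phi)-f_d^{-1}\bigl((\Cea(\Phi)-\bar C(\Phi))/K\bigr).
$$
Since $\Cea-\bar C\le\ln d$ \cite{Sh1,BSST} when $d=\dim\Hs_A$, and $\Cea\le2\ln d$ always, the theorem is informative when $\varepsilon$ is small compared with $1/\ln d$.
\end{remark}

A channel is \emph{classical-quantum} if it has the form $\rho\mapsto\sum_k\langle k|\rho|k\rangle\sigma_k$ for an orthonormal basis $\{|k\rangle\}$. The \emph{$\chi$-essential part} $\Phi_\chi$ is the restriction of $\Phi$ to the span of all ensembles attaining $\bar C(\Phi)$. Theorem~2 in \cite{Sh1} states that $\bar C=\Cea$ for classical-quantum channels, and that $\bar C(\Phi)=\Cea(\Phi)$ implies that $\Phi_\chi$ is classical-quantum.

\begin{corollary}\label{crit}
The following statements are equivalent:
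\begin{itemize}
\item[\rm(i)] $\Cfb(\Phi)=\Cea(\Phi)$;
\item[\rm(ii)] $C(\Phi)=\Cea(\Phi)$;
\item[\rm(iii)] $\bar C(\Phi)=\Cea(\Phi)$;
\item[\rm(iv)] $\Phi_\chi$ is classical-quantum and $\Cea(\Phi_\chi)=\Cea(\Phi)$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{main} gives the equivalence of (i), (ii) and (iii). The equivalence of (iii) and (iv) follows from the quoted theorem and from $\bar C(\Phi)=\bar C(\Phi_\chi)\le\Cea(\Phi_\chi)\le\Cea(\Phi)$.
\end{proof}

For degradable channels and for irreducibly covariant channels, (iii) implies that $\Phi$ itself is classical-quantum \cite[Sections 2.4, 2.5]{Sh1}. So for every other channel in these classes, shared entanglement is strictly more useful than entangled inputs and feedback together.

\subsection{On entanglement measures and unital channels}

Proposition~\ref{point} also limits non-additivity in two related problems. Let $H_{\min}$ denote the minimal output entropy, and let $H^\infty_{\min}(\Psi)=\lim_n n^{-1}H_{\min}(\Psi^{\otimes n})$.

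\begin{corollary}
{\rm A)} Let $\vartheta$ be a state of $BE$, $I_c=H(\vartheta_E)-H(\vartheta)$ and $d=\min\{\dim\Hs_B,\mathrm{rank}\,\vartheta\}$. Then
$$
E_F(\vartheta)-I_c\le Kf_d\bigl(E_{\mathrm{sq}}(\vartheta)-I_c\bigr).
$$
If $I_c\ge0$, then $E_F(\vartheta)\le Kf_d(E_{\mathrm{sq}}(\vartheta))$.

{\rm B)} If $\Psi$ is a unital channel on $\mathbb C^d$, then $H_{\min}(\Psi)\le Kf_d(H^\infty_{\min}(\Psi))$.
\end{corollary}

\begin{proof}
A) Let $\Phi$ be the partial trace over $E$, restricted to the support of $\vartheta$. Then $I(\vartheta,\Phi)=H(\vartheta_B)-I_c$. The two claims follow from Proposition~\ref{point}, \eqref{sq} and \eqref{mono}.

B) Let $V$ be a Stinespring isometry of $\Psi$, now with output $E$ and environment $B$. Take a pure state attaining $H_{\min}(\Psi^{\otimes n})$, let $\bar\rho$ be the mean of its $n$ marginals, and put $\vartheta=V\bar\rho V^*$. The squashed entanglement is convex and superadditive, and equals the marginal entropy on pure states \cite{CW}. So $nE_{\mathrm{sq}}(\vartheta)\le H_{\min}(\Psi^{\otimes n})$. Unitality gives $I_c=H(\Psi(\bar\rho))-H(\bar\rho)\ge0$, and clearly $E_F(\vartheta)\ge H_{\min}(\Psi)$. Apply A) and let $n\to\infty$.
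\end{proof}

\section{On channels with linear constraints}

Let $\Ham\ge0$ be an operator in $\Hs_A$, and let $h$ exceed the infimum of its spectrum. The capacities $\bar C(\Phi,\Ham,h)$ and $\Cea(\Phi,\Ham,h)$ are the suprema of $\chi_\Phi(\rho)$ and $I(\rho,\Phi)$ over the states with $\Tr\,\Ham\rho\le h$ (see \cite{HS} for infinite dimensions). The capacity $\Cfb(\Phi,\Ham,h)$ is defined by feedback codes whose mean input $\bar\rho=n^{-1}\sum_i\rho_{A_i}$ satisfies this constraint. By \eqref{code},
\begin{equation}\label{fbc}
\Cfb(\Phi,\Ham,h)\le\sup_{\Tr\,\Ham\rho\le h}\beta_\Phi(\rho).
\end{equation}

\begin{theorem}\label{constr}
Let $\varepsilon=\Cea(\Phi,\Ham,h)-\Cfb(\Phi,\Ham,h)$.

{\rm A)} If $\Phi$ is finite dimensional, then for all $\Ham$ and $h$
$$
\Cea(\Phi,\Ham,h)-\bar C(\Phi,\Ham,h)\le Kf_d(\varepsilon).
$$

{\rm B)} Let $\Hs_A$ and $\Hs_B$ be separable. Suppose that $\Ham$ has an eigenbasis $\{e_m\}$ with eigenvalues $E_1\le E_2\le\dots$ such that $E_m\ge am^b$ for $m\ge2$, where $a,b>0$. Then for every channel $\Phi$
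$$
\Cea(\Phi,\Ham,h)-\bar C(\Phi,\Ham,h)\le K'\varepsilon\ln^2(8+1/\varepsilon),
$$
where $K'$ depends only on $a$, $b$ and $h$.

In both cases $\Cfb=\Cea$ if and only if $\bar C=\Cea$.
\end{theorem}

The Hamiltonian of an oscillator with $\ell$ modes satisfies the condition in B) with $b=1/\ell$. The channel need not be Gaussian, and no optimal ensemble is assumed to exist.

Here and in Section~4 we use the function
$$
g(s)=\ln(1+s)+s\ln(1+1/s)\le2\sqrt s
$$
from the Alicki--Fannes--Winter continuity bound \cite{Winter}.

\begin{proof}
A) Repeat the proof of Theorem~\ref{main}, using \eqref{fbc}.

B) Write $c=\Cea(\Phi,\Ham,h)$. The growth condition makes the entropy bounded on the constraint set, so $c<\infty$. For the same reason all informations in the proof of Theorem~\ref{fb} are finite, and \eqref{fbc} remains valid. Fix $\varepsilon'>\varepsilon$. There is a state $\theta$ of $AF_1F_2$ with $\Tr\,\Ham\theta_A\le h$ and
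\begin{equation}\label{good}
\tfrac12[I(B\!:\!F_1)+I(B\!:\!F_2)]>c-\varepsilon'.
\end{equation}

Let $P_m$ project onto the span of $e_1,\dots,e_m$, and let
$$
\Pi_m(\rho)=P_m\rho P_m+\Tr[(I-P_m)\rho]\,|e_1\rangle\langle e_1|.
$$
This channel does not increase the mean energy. Fix $m$, and let $\theta_q$ be the result of applying $\Pi_{m_q}$, $m_q=2^qm$, to the part $A$ of $\theta$. Then $\theta_q\to\theta$. By lower semicontinuity, \eqref{good} still holds for some $\theta_r$ after $B$, $F_1$ and $F_2$ are truncated by suitable channels to finite dimensional systems. We keep these truncations fixed and denote the truncated version of $\Phi$ by $\Phi'$.

We now descend from $\theta_r$ to $\theta_0$, using the continuity method of \cite{Winter,Sh3}. The state $\theta_q$ is obtained from $\theta_{q+1}$ by $\Pi_{m_q}$, and the weight of $\theta_{q+1}$ outside the range of $P_{m_q}$ is at most $h/(am_q^b)$. By the gentle measurement lemma,
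$$
s_q:=\tfrac12\|\theta_{q+1}-\theta_q\|_1\le2\sqrt{h/(am_q^b)}.
$$
Consider the left side of \eqref{good} as a function of a state supported by the range of $P_{m_{q+1}}$. It takes values in $[0,2\ln m_{q+1}]$. On a mixture of two states it differs from the mixture of its values by at most the binary entropy of the weights. Write $\theta_{q+1}+s_q\tau_-=\theta_q+s_q\tau_+$ with states $\tau_\pm$, normalize, and apply this property to both sides. The values at $\theta_{q+1}$ and $\theta_q$ then differ by at most $2s_q\ln m_{q+1}+2g(s_q)$. The sum of these bounds over all $q\ge0$ is at most $K_1m^{-b/4}$, where $K_1$ depends only on $a,b,h$.

Take $m=\lceil(K_1/\varepsilon')^{4/b}\rceil$. The state $\rho=\Pi_m(\theta_A)$ satisfies the constraint, and $\beta_{\Phi'}(\rho)\ge c-2\varepsilon'$. By monotonicity, $I(\rho,\Phi')\le c$ and $\chi_{\Phi'}(\rho)\le\bar C(\Phi,\Ham,h)$. Proposition~\ref{point}, applied to the restriction of $\Phi'$ to the range of $P_m$, gives
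$$
c-\bar C(\Phi,\Ham,h)\le Kf_m(2\varepsilon')\le K'f_1(\varepsilon').
$$
It remains to let $\varepsilon'$ decrease to $\varepsilon$.
\end{proof}

\section{The function $\Delta_\Phi$ and broadcasting to two receivers}

For a state $\omega$ of finite dimensional systems $BR$, let $J(\omega)$ be the supremum of $I(B\!:\!Y)$ over the measurements of $R$. The difference $I(B\!:\!R)-J(\omega)$ is the quantum discord. For the states of Section~2 it equals $\Delta_\Phi(\rho)$.

It is known that the mutual information can be shared without loss between two receivers only if the discord vanishes \cite{PHH,Piani}. It is also known that the least mean loss tends to the discord as the number of receivers grows \cite{BPH}. The following theorem shows that two receivers already determine the discord up to logarithms.

\begin{theorem}\label{broad}
Let $\omega$ be a state of $BR$ and $d=\min\{\dim\Hs_B,\dim\Hs_R\}$. If some channel $\Lambda\colon R\to F_1F_2$ with finite dimensional output satisfies
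$$
\tfrac12[I(B\!:\!F_1)+I(B\!:\!F_2)]\ge I(B\!:\!R)-\varepsilon,
$$
then $I(B\!:\!R)-J(\omega)\le Kf_d(\varepsilon)$.
\end{theorem}

We will pass from two receivers to many by iterating recovery maps, an idea used by Li and Winter \cite{LW} to construct extensions of states. Tracking the errors in trace norm would cost a square root of $\varepsilon$. We track a quadratic form in $\omega^{1/2}$ instead. Lemma~\ref{down} passes from the loss of information to this form, and Lemma~\ref{up} passes back.

Restricting to supports, we assume that $\sigma=\omega_B\otimes\omega_R$ is invertible. For a channel $N\colon R\to F$ we likewise assume that $N(\omega_R)$ is invertible. We write $N$ also for $\mathrm{Id}_B\otimes N$, put $\sigma'=N(\sigma)$ and $\xi=\omega^{1/2}$, and define
\begin{align*}
L(N)&=I(B\!:\!R)-I(B\!:\!F)=H(\omega\|\sigma)-H(N(\omega)\|\sigma'),\\
S_N(X)&=\sigma'^{-1/4}N(\sigma^{1/4}X\sigma^{1/4})\sigma'^{-1/4},\\
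N_t(X)&=\sigma'^{-it/2}N(\sigma^{it/2}X\sigma^{-it/2})\sigma'^{it/2},\qquad t\in\mathbb R.
\end{align*}
The powers of $\omega_B$ cancel in $N_t$. So $N_t$ is again a channel $R\to F$, and $N_t(\sigma)=\sigma'$. Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Hilbert--Schmidt inner product (antilinear in the first argument) and norm.

Let $W$ be a Stinespring isometry of $\mathrm{Id}_B\otimes N$ and $\tau$ a state of $BF$. Consider
$$
G(z)=\tau^{z/2}\sigma'^{-z/2}W\sigma^{z/2}\omega^{(1-z)/2},
$$
with powers taken on supports. Functions of this type are the basis of the recovery bounds in \cite{Wilde15,JRSWW}; see also \cite{Yang} for exact boundary integrals for the loss. The function $G$ is a finite sum of terms $e^{\lambda z}G_\lambda$ with real $\lambda$, so it is entire and bounded on vertical strips. We have $\|G(it)\|\le\|\xi\|=1$ and
$$
\|G(1+it)\|^2\le\Tr\,\tau\,\sigma'^{-1/2}N_t(\sigma)\sigma'^{-1/2}=1.
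$$
By the three lines theorem, $\|G(z)\|\le1$ for $0\le\Re z\le1$. Moreover,
$$
\|G(x+it)\|^2=\Tr\,\sigma'^{-x/2}\tau^x\sigma'^{-x/2}N_t(\sigma^{x/2}\omega^{1-x}\sigma^{x/2}).
$$
In particular,
\begin{equation}\label{half}
\|G(1/2)\|^2=\langle\tau^{1/2},S_N\xi\rangle.
\end{equation}
Suppose that the support projector $\pi$ of $\tau$ contains the support of $N_t(\omega)$. Then $N_t^*(I-\pi)\,\omega=0$, so $\|G(it)\|=1$, and differentiation gives
\begin{align}
-\partial_x\|G(x+it)\|^2\big|_{x=0}&=H(\omega\|\sigma)-\Tr\,N_t(\omega)(\ln\tau-\ln\sigma')\nonumber\\
&=L(N_t)+H(N_t(\omega)\|\tau).\label{der}
\end{align}

We also need the Schwarz--Pick inequality for the strip. If $\psi$ is analytic and $\Re\psi\ge0$ for $0<\Re z<1$, then
\begin{equation}\label{pick}
|\psi'(x+it)|\le\frac{\pi}{\sin\pi x}\Re\psi(x+it).
\end{equation}
(In \eqref{pick} and below, $\pi$ is the number.)

\begin{lemma}\label{down}
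For every channel $N$ we have $\|S_N\xi\|^2\ge1-2L(N)$.
\end{lemma}

\begin{proof}
Take $\tau=N(\omega)$ and $\psi(z)=1-\langle G(\bar z),G(z)\rangle$. This function is entire and real on the real axis, and $\Re\psi\ge0$ in the strip. By \eqref{der}, $\psi(0)=0$ and $\psi'(0)=L(N)$. Integrating \eqref{pick} along the real axis gives $\psi(1/2)\le\psi(x)\cot(\pi x/2)$ for $0<x<1/2$. As $x\to0$ this becomes $\psi(1/2)\le2L(N)/\pi\le L(N)$. By \eqref{half} and the Cauchy--Schwarz inequality, $\|S_N\xi\|\ge1-L(N)$, which implies the claim.
\end{proof}

\begin{lemma}\label{up}
Let $N\colon R\to R$ be a channel with $N(\omega_R)=\omega_R$ and $\langle\xi,S_N\xi\rangle\ge1-\delta$, where $0<\delta\le1/2$. Then for some $t\in\mathbb R$
$$
L(N_t)\le\delta\,\bigl(92+18\ln(d/\delta)\bigr).
$$
\end{lemma}

\begin{proof}
Take $\tau=(1-\delta)\omega+\delta\sigma$. This state is invertible, so \eqref{der} holds for all $t$. Put $\eta=2\delta$ and $v=G(1/2)$. Since $\tau^{1/2}\ge\sqrt{1-\delta}\,\xi$ and $S_N\xi\ge0$, formula \eqref{half} gives
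$$
\|v\|^2\ge(1-\delta)^{3/2}\ge1-\eta.
$$

\emph{Step 1: a bound to the left of the strip.} We claim that
\begin{equation}\label{left}
\|G(-1/2+it)\|^2\le\mu:=d\,\delta^{-1/2}.
\end{equation}
The left side is at most $\|\tau^{-1/4}\sigma^{1/4}\|_\infty^2\,\Tr\,\omega^{3/2}\sigma^{-1/2}$. The first factor is at most $\delta^{-1/2}$, because $\tau\ge\delta\sigma$. The second is symmetric in $B$ and $R$, so we may assume $d=\dim\Hs_B$. Averaging over the $d^2$ Weyl unitaries of $B$ shows that $\omega\le d\,I_B\otimes\omega_R$. By H\"older's inequality,
$$
\Tr\,\omega^{3/2}\sigma^{-1/2}\le\|\xi\|\,\|\xi\,\omega_B^{-1/2}\|\,\|\omega_R^{-1/2}\xi\|_\infty\le1\cdot\sqrt d\cdot\sqrt d.
$$
This proves \eqref{left}.

\emph{Step 2: averaging over $t$.} Let $\psi(z)=1+\|v\|^2-2\langle v,G(z)\rangle$. Then
$$
\Re\psi(z)=1-\|G(z)\|^2+\|G(z)-v\|^2.
$$
Hence $\Re\psi\ge0$ in the strip, and $\psi(1/2)\le\eta$. Put $k(t)=e^{-\pi^2t^2/2}$ and
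$$
p(x)=\int\Re\psi(x+it)\,k(t)\,dt,\qquad q(x)=\int\|G(x+it)-v\|^2k(t)\,dt.
$$
By \eqref{der},
\begin{equation}\label{pq}
\int L(N_t)\,k(t)\,dt\le p'(0)-q'(0).
\end{equation}

\emph{Step 3: the term $p'(0)$.} On the line $\Re z=1/2$, inequality \eqref{pick} reads $|\psi'|\le\pi\Re\psi$. It gives $\Re\psi(1/2+it)\le\eta e^{\pi|t|}$, and so $|\psi'(1/2+it)|\le2\pi\eta\cosh\pi t$. We shift the integral of $\psi'(z)e^{\pi^2z^2/2}$ from the imaginary axis to this line and obtain
$$
p'(0)\le2\pi\eta\,e^{\pi^2/8}\int k(t)\cosh\pi t\,dt=2\sqrt{2\pi e}\,e^{\pi^2/8}\eta\le29\eta.
$$

\emph{Step 4: the term $q'(0)$.} The Poisson formula for the strip is
$$
\psi(1/2)=\int\frac{\Re\psi(it)+\Re\psi(1+it)}{2\cosh\pi t}\,dt.
$$
We have $\Re\psi(it)=\|G(it)-v\|^2$ and $k(t)\le1/\cosh\pi t$. Therefore $q(0)\le2\eta$.

Write $(G(z)-v)e^{\pi^2z^2/4}=\int e^{\lambda z}w(\lambda)\,d\lambda$, where $w$ is a finite sum of Gaussians with operator coefficients. By Plancherel's theorem,
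$$
\tilde q(x):=e^{\pi^2x^2/2}q(x)=2\pi\int e^{2\lambda x}\|w(\lambda)\|^2d\lambda.
$$
So either $q\equiv0$ or $\ln\tilde q$ is convex. By \eqref{left} and $\int k=\sqrt{2/\pi}$,
$$
\tilde q(-1/2)\le4\mu\,e^{\pi^2/8}\sqrt{2/\pi}\le11\mu.
$$
Comparing $\ln\tilde q(-1/2)$ with the tangent at $0$, we find
$$
-q'(0)\le2q(0)\ln\frac{11\mu}{q(0)}\le4\eta\ln\frac{11\mu}{2\eta}\le7\eta+4\eta\ln\frac\mu\eta.
$$
The middle inequality holds because $y\ln(11\mu/y)$ increases on $(0,2]$. The final bound is trivial if $q\equiv0$.

Insert both estimates into \eqref{pq} and divide by $\sqrt{2/\pi}$. For some $t$ we get $L(N_t)\le\eta(46+6\ln(\mu/\eta))$. Since $\eta=2\delta$ and $\mu/\eta\le(d/\delta)^{3/2}$, the lemma follows.
\end{proof}

The last lemma is a version of the many-receiver theorem of \cite{BPH}. We include a proof to get the dependence on the smaller dimension.

\begin{lemma}\label{many}
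Let a channel $R\to R_1\dots R_n$, where each $R_i$ is a copy of $R$, be applied to $\omega$. Then $\min_iI(B\!:\!R_i)\le J(\omega)+2d^3n^{-1/4}$.
\end{lemma}

\begin{proof}
Let $X$ be an operator on $BR_i$. Expand it as $d^{-1}\sum_aU_a\otimes X_a$, where the $U_a$ are the $d^2$ Weyl unitaries of the smaller system. Then $\|X_a\|_1\ge\|X\|_1/d^2$ for some $a$. So there are unitaries $U$ on $B$ and $U'$ on $R_i$ with $|\Tr(U\otimes U')X|\ge\|X\|_1/d^2$. Measuring $R_i$ in an eigenbasis of $U'$ thus reduces $\|X\|_1$ by at most the factor $d^2$.

Measure $R_1,\dots,R_n$ in turn, with outcomes $Y_1,\dots,Y_n$. Given earlier outcomes $y$, let $X$ be the conditional state of $BR_i$ minus the product of its marginals, and put $s_{i,y}=\frac12\|X\|_1$. Choose the basis for $R_i$ as above. Pinsker's inequality gives $I(B\!:\!Y_i|y)\ge2s_{i,y}^2/d^4$. On the other hand,
$$
\sum_iI(B\!:\!Y_i|Y_{<i})=I(B\!:\!Y_1\dots Y_n)\le2\ln d\le2d.
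$$
Hence $\mathbb E_y\,s_{i,y}^2\le d^5/n$ for some $i$.

By \cite[Lemma 2]{Winter}, the conditional entropy of a $d$-dimensional system changes by at most $2s\ln d+g(s)$ between states whose difference has trace norm $2s$. So $I(B\!:\!R_i|y)\le2d\sqrt{s_{i,y}}$. By Jensen's inequality,
$$
I(B\!:\!R_i)\le I(B\!:\!Y_{<i})+I(B\!:\!R_i|Y_{<i})\le J(\omega)+2d\,(d^5/n)^{1/4}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{broad}]
For $\varepsilon\ge1$ the claim follows from $I(B\!:\!R)\le2\ln d\le f_d(1)$. The case $\varepsilon=0$ follows from the case $\varepsilon>0$ by continuity. So let $0<\varepsilon<1$, and put $\ell=\ln(8+d/\varepsilon)$.

Let $N^{(1)},N^{(2)}$ be the marginals of $\Lambda$, so that $L(N^{(1)})+L(N^{(2)})\le2\varepsilon$. For $N=N^{(i)}$ let $D^{(i)}\colon F_i\to R$ be the Petz channel \cite{Petz}
$$
D^{(i)}(X)=\omega_R^{1/2}N^*\bigl(N(\omega_R)^{-1/2}XN(\omega_R)^{-1/2}\bigr)\omega_R^{1/2}.
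$$
The channel $D^{(i)}\circ N$ preserves $\omega_R$, and substitution in the definition shows that $S_{D^{(i)}\circ N}=S_N^*S_N$.

Define $\Gamma\colon R\to RR$ by applying $\Lambda$, then $D^{(1)}\otimes D^{(2)}$, and then exchanging the outputs with probability $1/2$. Both marginals of $\Gamma$ equal
$$
P=\tfrac12\bigl(D^{(1)}\circ N^{(1)}+D^{(2)}\circ N^{(2)}\bigr).
$$
The operator $S_P=\frac12\sum_iS_{N^{(i)}}^*S_{N^{(i)}}$ is positive semidefinite on the Hilbert--Schmidt space. By Lemma~\ref{down}, $\langle\xi,S_P\xi\rangle\ge1-2\varepsilon$. Since $S_{P^j}=S_P^j$ and $x^j\ge1-j(1-x)$ for $x\ge0$, the spectral theorem gives
\begin{equation}\label{power}
\langle\xi,S_{P^j}\xi\rangle\ge1-2j\varepsilon,\qquad j\ge1.
\end{equation}

Take $j=\lceil4\log_2(2d^3/\varepsilon)\rceil$ and $\delta=2j\varepsilon$. As $\ell>\ln 8$, we have $j\le5+12\ell/\ln2\le20\ell$, and hence $\varepsilon\le\delta\le40\,\varepsilon\ell$. If $\delta>1/2$, then $I(B\!:\!R)\le2\ell\le4\delta\ell\le160\,\varepsilon\ell^2$ and we are done. Otherwise \eqref{power} and Lemma~\ref{up} give a number $t$ with
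$$
L\bigl((P^j)_t\bigr)\le\delta(92+18\ell)\le63\,\delta\ell\le2520\,\varepsilon\ell^2.
$$

Apply $\Gamma$ at every vertex of a binary tree of depth $j$. This is a channel with $2^j$ outputs, all of whose marginals equal $P^j$. Conjugate its input by $\omega_R^{it/2}$ and each output by $\omega_R^{-it/2}$. The marginals become $(P^j)_t$. Lemma~\ref{many} now gives
$$
I(B\!:\!R)-L\bigl((P^j)_t\bigr)\le J(\omega)+2d^3\,2^{-j/4}\le J(\omega)+\varepsilon.
$$
Thus $I(B\!:\!R)-J(\omega)\le2521\,\varepsilon\ell^2\le Kf_d(\varepsilon)$.
\end{proof}

The following example shows that Theorem~\ref{broad} and Proposition~\ref{point} have no dimension-free version. It uses the antisymmetric extensions of \cite{CSW}.

\begin{example}
Let $d=6m$, and let $\Hs_A$ be the antisymmetric subspace of $(\mathbb C^d)^{\otimes4m}$. Let $\Phi$ discard all particles but one, and let $\rho$ be the maximally mixed state. It is purified by the antisymmetric state of $d$ particles, with $R$ consisting of the remaining $2m$ particles.

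Any $n$ particles of this state have entropy $\ln\binom dn$. So the mutual information between $B$ and $n$ other particles is $\ln\frac{d(n+1)}{d-n}$. Giving $m$ particles of $R$ to each receiver, we obtain
$$
I(\rho,\Phi)-\beta_\Phi(\rho)\le\ln\frac{5(2m+1)}{4(m+1)}<1.
$$
By the Pauli principle, the eigenvalues of every output of $\Phi$ are at most $1/(4m)$. Hence $\chi_\Phi(\rho)\le\ln(3/2)$, and
$$
\Delta_\Phi(\rho)\ge\ln(2m+1)>\ln(d/3).
$$
\end{example}

So at fixed $\varepsilon$ the optimal bound in Theorem~\ref{broad} must grow at least like $\ln d$. We do not know whether $\ln^2$ can be replaced by $\ln$ in that theorem. The example concerns $\beta_\Phi$ and not the capacity with feedback, so it also remains open whether any logarithmic factor is needed in Theorem~\ref{main}.

\end{document}
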